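\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\title{\textsc{Sharp recurrence criteria for planar random walks in a stratified quasi-periodic environment}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar random walks in a horizontally stratified environment generated by an irrational rotation of angle $[0,a_1,a_2,\dots]$. The vertically flat walk is shown to be recurrent for all centered drifts of bounded variation if and only if $\sum_n\log(1+a_n)/\sqrt{a_1^2+\cdots+a_n^2}=+\infty$. This is the optimal form of a theorem of Br\'emont. For each drift and each angle, an explicit series gives the type of the walk for almost every phase. For the Campanino-Petritis walk we obtain the type for all angles and all phases. New recurrence results are also proved for the non-flat model.
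\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{AMS 2020 subject classifications: 37E10, 60J10, 60K37, 11K50.\\ Key words and phrases: Markov chain, recurrence, stratified environment, ergodic sums, continued fractions.}}}

\section{Introduction}

This article is about the type, recurrent or transient, of Markov chains in $\Z^2$ whose transition laws depend only on the vertical coordinate, and do so quasi-periodically. Stratified models originate in the work of Matheron and de Marsily \cite{mama} on transport in porous media. Their lattice version is due to Campanino and Petritis \cite{cp}. We use the framework of Br\'emont \cite{jb1,jb2,jb4}.

Each level $n\in\Z$ carries a probability vector $(\alpha_n,\beta_n,\gamma_n)$ and a law $\mu_n$ on $\Z$, with mean $\varepsilon_n$. The walk starts at the origin. From $(m,n)$ it goes to $(m,n+1)$, $(m,n-1)$ and $(m+r,n)$ with respective probabilities $\alpha_n$, $\beta_n$ and $\gamma_n\mu_n(r)$. The following assumption is always in force.

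\begin{hyp}\label{hyp}
For some $\eta>0$ and all $n$, the numbers $\alpha_n$, $\beta_n$, $\gamma_n$ and $1-\mu_n(0)$ are at least $\eta$, and $\mu_n$ is carried by $(-1/\eta,1/\eta)$.
\end{hyp}

The model is called vertically flat when $\alpha_n=\beta_n$ for all $n$. The Campanino-Petritis walk is the case $\alpha_n=\beta_n=\gamma_n=1/3$, $\mu_n=\delta_{\pm1}$, in which each horizontal line has an orientation.

We begin with what is known. The Campanino-Petritis walk is recurrent for alternating orientations and transient for independent fair ones \cite{cp}. Guillotin-Plantard and Le Ny \cite{gpln} extended transience to random orientations driven by a dynamical system. They asked what happens when the orientations are determined by an irrational rotation, a question recently recalled by Bou-Rabee and Peres \cite[Section 7]{bp}. Br\'emont proved a general recurrence criterion, in \cite{jb1} for the flat model and in \cite{jb2} without flatness. Applying it requires a fine knowledge of certain ergodic sums. Independent environments are treated in \cite{jb3} and quasi-periodic ones in \cite{jb4}.

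The work closest to ours is \cite{jb4}. For a rotation of angle $\theta=[0,a_1,a_2,\dots]$ and a centered piecewise Lipschitz drift, Theorem 3.2 there gives recurrence of the flat walk when
\begin{equation}\label{old}
\sum_{n\ge1}\frac{\log(1+a_n)}{a_1+\cdots+a_n}=+\infty .
\end{equation}
In the opposite direction, \cite[Proposition 3.3]{jb4} gives transience of the Campanino-Petritis walk, for almost every phase, for certain angles whose partial quotients grow doubly exponentially.

We close the gap between these two results. The correct condition is \eqref{old} with the $\ell^1$ norm of $(a_1,\dots,a_n)$ replaced by its $\ell^2$ norm, and bounded variation of the drift is enough (Theorem \ref{opt}). More generally, we find the type of the flat walk for every drift of bounded variation, every angle and almost every phase (Theorem \ref{crit}). For orientations given by two half-circles we find it for every angle and every phase (Corollary \ref{cpcor}), which answers the question above for this walk. Section 4 deals with the non-flat model and gives partial answers to two questions of \cite{jb4}.

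The main observation for the flat model is that, at the denominators of $\theta$, the temporal standard deviation of the ergodic sums does not depend on the phase, up to a bounded error. The quantities that describe it are familiar. The role of $a_1^2+\cdots+a_n^2$ appears in Beck \cite{beck}, variances with respect to the phase are estimated by Conze, Isola and Le Borgne \cite{cil}, and temporal variances for functions of bounded variation are computed by Borda \cite{borda}. We need a form that is valid for all angles and uniform in the phase, and we prove it directly.

\section{Preliminaries}

Let $\T=\R/\Z$. We write $\|t\|$ for the distance from $t$ to $\Z$ and $\{t\}$ for the fractional part. Fix an irrational $\theta=[0,a_1,a_2,\dots]$, with convergents $p_n/q_n$ and $q_0=1$, and put $Tx=x+\theta$. The letters $c,C$ and the symbols $O$, $\asymp$ involve positive constants that may depend on $\theta$, on $\eta$ and on the functions considered, but not on the scale or on the phase $x$. The first terms of a series play no role, so a scale $n$ is always taken at least $2$.

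Set $\omega_n=\|q_n\theta\|=|q_n\theta-p_n|$. We have (see \cite{kh}) $q_{n+1}=a_{n+1}q_n+q_{n-1}$, $q_{n+2}\ge2q_n$ and
\begin{equation}\label{cf}
\frac1{q_n+q_{n+1}}\le\omega_n\le\frac1{q_{n+1}},\qquad \|j\theta\|\ge\omega_n\quad(0<j<q_{n+1}).
\end{equation}
Thus $q_n$ consecutive points of an orbit are $1/(2q_n)$-separated. Consequently, for any interval $I$ of $q_n$ integers,
\begin{equation}\label{block}
\sum_{j\in I}\min\{q_n^2,\|j\theta\|^{-2}\}\le Cq_n^2,\qquad\text{and so}\qquad\sum_{j\ge q_n}j^{-2}\min\{q_n^2,\|j\theta\|^{-2}\}\le C.
\end{equation}
By the three distance theorem, $q_n+q_{n+1}$ consecutive points of an orbit leave no gap longer than $\omega_n$.

\begin{lemma}\label{dio}
Let $k\ge2$. If $j=mq_k$ with $1\le m\le a_{k+1}$, then $(j\|j\theta\|)^{-2}\asymp a_{k+1}^2/m^4$. The sum of $(j\|j\theta\|)^{-2}$ over the other $j\in[q_k,q_{k+1})$ is $O(1)$.
\end{lemma}

\begin{proof}
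For $j=mq_k$ we have $\|j\theta\|=m\omega_k$, and \eqref{cf} applies. If $q_k\nmid j$ and $j\le q_{k+1}/2$, then $\|j\theta\|\ge\|jp_k/q_k\|-j\omega_k/q_k\ge1/(2q_k)$, and we use the second part of \eqref{block} with $n=k$. If $q_{k+1}/2<j<q_{k+1}$, then $\|j\theta\|\ge1/(2q_{k+1})$, and we use its first part with $n=k+1$.
\end{proof}

For $f:\T\to\R$, the ergodic sums $(f_k)_{k\in\Z}$ are defined by $f_0=0$ and $f_{k+1}-f_k=f\circ T^k$. Then $f_{k+\ell}=f_k+f_\ell\circ T^k$. We abbreviate bounded variation to BV and denote the total variation by $V(\cdot)$. From now on $f$ is BV and centered, and $V=\max\{1,V(f)\}$. Its Fourier coefficients satisfy $|\hat f(j)|\le V/|j|$. The Denjoy-Koksma inequality and Ostrowski's expansion give
\begin{equation}\label{dk}
|f_{q_n}|\le V,\qquad |f_r|\le V(a_1+\cdots+a_n)\quad(0\le r<q_n).
\end{equation}
We also use two elementary facts. First, for any BV function $h$ and any $q\ge1$,
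\begin{equation}\label{kok}
\Big|\frac1q\sum_{0\le i<q}h(x+i/q)-\int_\T h\Big|\le\frac{V(h)}q .
\end{equation}
Second, if the closed arcs $[y_i,z_i]$ cover each point at most $L$ times, then $\sum_i|f(y_i)-f(z_i)|\le LV$.

For a non-decreasing unbounded function $h$ on the integers, we put $h^{-1}(y)=\max\{N:h(N)\le y\}$.

\section{The quasi-periodic vertically flat model}

In this section, for some phase $x\in\T$,
$$\alpha_n=\beta_n,\qquad\frac{\varepsilon_n\gamma_n}{1-\gamma_n}=f(x+n\theta),\qquad n\in\Z.$$
Any bounded $f$ can be realized in this way under Hypothesis \ref{hyp}. Our first result is the optimal version of \cite[Theorem 3.2]{jb4}.

\begin{thm}\label{opt}
Consider the condition
\begin{equation}\label{new}
\sum_{n\ge1}\frac{\log(1+a_n)}{\sqrt{a_1^2+\cdots+a_n^2}}=+\infty .
\end{equation}
i) If \eqref{new} holds, the walk is recurrent for every centered BV function $f$ and every $x\in\T$.

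\noindent
ii) If \eqref{new} fails, there is $b\in(0,1)$ such that, for $f=1_{[0,b)}-b$, the walk is transient for every $x\in\T$.
\end{thm}

To treat an individual $f$, define
$$D_n=\Big(1+\sum_{0<j<q_n}\frac{|\hat f(j)|^2}{\|j\theta\|^2}\Big)^{1/2},\qquad F_n(x)=\sum_{0\le i<q_n}f(x+i/q_n),$$
and, with the convention $1/0=+\infty$,
$$\kappa_n(x)=\frac1{D_n}\log\Big(1+\min\Big\{a_{n+1},\frac{D_n}{|F_n(x)|}\Big\}\Big).$$

\begin{thm}\label{crit}
Let $\theta$ be any irrational number and $f$ any centered BV function.

\noindent
i) The walk is recurrent for almost every $x$ if
$$\sum_n\int_\T\min\{1,\kappa_n(y)\}\,dy=+\infty,$$
and it is transient for almost every $x$ otherwise.

\noindent
ii) If $\sum_n\log(1+\min\{a_{n+1},D_n\})/D_n=+\infty$, the walk is recurrent for every $x$. If $\sum_n\log(1+a_{n+1})/D_n<+\infty$, it is transient for every $x$. When $(a_n)$ grows at most polynomially, one of these two cases occurs.
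\end{thm}

In general the type does depend on $x$, so ``almost every'' cannot be removed from i). An example is given at the end of Section \ref{seccrit}. For the following functions there is no exceptional phase.

\begin{thm}\label{arc}
Let $b\in(0,1)$ and $\delta>0$ be such that, for each $n\ge0$, either $q_nb\in\Z$ or $\|q_nb\|\ge\delta$. (Every rational $b$ has this property for some $\delta$.) Let $f=1_{[0,b)}-b$ and $x\in\T$. Then the walk is recurrent if and only if
$$\sum_{n\ge1}\frac{\log(1+a_n)}{B_n}=+\infty,\qquad\text{where }B_n^2=\sum_{k=1}^na_k^2\|q_{k-1}b\|^2 .$$
\end{thm}

The case $b=1/2$ reads as follows.

\begin{cor}\label{cpcor}
Let $\theta$ be irrational and $x\in\T$. Orient the line of height $n$ to the right if $\{x+n\theta\}<1/2$, and to the left otherwise. The Campanino-Petritis walk is recurrent if and only if
$$\sum_{n\ge1}\log(1+a_n)\Big(\sum_{1\le k\le n,\ q_{k-1}\text{ odd}}a_k^2\Big)^{-1/2}=+\infty .$$
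\end{cor}

\begin{remark}
Two consecutive denominators are never both even. Hence, if $a_n\asymp n^s$ with $s\ge0$, this walk is recurrent exactly when $s\le1/2$, whereas \eqref{old} covers only $s=0$. For $\theta=e-2$ we have $a_{3i+2}=2i+2$, the other partial quotients are $1$, and $q_{3i+1}$ is always odd. So $B_n\asymp n^{3/2}$, and the walk is transient for every phase.
\end{remark}

\subsection{Dispersion of the ergodic sums}

For $N\ge1$, let
$$\varphi^2(N)=N^2+\sum_{-N\le k<\ell\le N}(f_\ell(x)-f_k(x))^2,$$
and define $\varphi_+(N)$ in the same way, keeping only the pairs with $k\ell\ge0$. We use the criterion of \cite{jb1} in the form given in \cite[Corollary 3.7]{jb4}, where only the boundedness of $f$ matters.

\begin{thm}[Br\'emont]\label{flat}
The walk is recurrent if and only if
\begin{equation}\label{series}
\sum_y\frac1{y^2}\frac{(\varphi^{-1}(y))^2}{\varphi_+^{-1}(y)}=+\infty,
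\end{equation}
the sum being over large integers $y$. It is transient if $\sum_N1/\varphi_+(N)<+\infty$. Moreover $\varphi^{-1}(2y)\asymp\varphi^{-1}(y)$ and $\varphi_+^{-1}(2y)\asymp\varphi_+^{-1}(y)$ for large $y$.
\end{thm}

For a finite interval $I$ of integers, let $\sigma_x(I)$ be the standard deviation of $(f_k(x))_{k\in I}$. Then
$$\sum_{k<\ell\text{ in }I}(f_\ell(x)-f_k(x))^2=|I|^2\sigma_x^2(I),\qquad|I|\sigma_x^2(I)=\min_{t\in\R}\sum_{k\in I}(f_k(x)-t)^2 .$$
The last quantity is superadditive in $I$ (compare \cite[Lemma 3.8]{jb4}). So, for disjoint intervals $J_i\subset[0,N)$,
\begin{equation}\label{super}
\varphi_+^2(N)\ge N\sum_i|J_i|\,(1+\sigma_x^2(J_i)).
\end{equation}

When a scale $n$ is fixed, we write $p=p_n$, $q=q_n$, $a=a_{n+1}$, $\omega=\omega_n$ and $D=D_n$. We put $\xi_i=F_n(T^{iq}x)$, so that $|\xi_i|\le V$ by \eqref{kok}. We define $G=G_{n,x}$ on $\Z$ by
$$G(0)=0,\qquad G(u+1)-G(u)=\xi_u .$$

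\begin{lemma}\label{dec}
i) If $\|y-z\|\le2/q$ and $0\le r\le q$, then $|f_r(y)-f_r(z)|\le5V$.

\noindent
ii) If $|u|\le a$ and $0\le r<q$, then $f_{uq+r}(x)=G(u)+f_r(x)+O(1)$.
\end{lemma}

\begin{proof}
i) The translates by $k\theta$, $0\le k<q$, of the short arc joining $y$ and $z$ cover each point at most $5$ times.

ii) Since $\|uq\theta\|\le a\omega\le1/q$, item i) gives $f_{uq+r}(x)=f_{uq}(x)+f_r(x)+O(1)$. Next, $\xi_i=\sum_{0\le k<q}f(T^{iq}x+kp/q)$, and $T^{iq}x+kp/q$ is at distance less than $\omega$ from $T^{iq+k}x$. The sum $f_{uq}(x)$ involves $|u|q\le q_{n+1}$ consecutive points of the orbit, and these are $\omega$-separated. The arcs joining them to their approximations thus cover each point at most twice, and $|f_{uq}(x)-G(u)|\le2V$.
\end{proof}

\begin{lemma}\label{var}
For every $x\in\T$ and every interval $I$ of $q_n$ integers, $1+\sigma_x(I)\asymp D_n$.
\end{lemma}

\begin{proof}
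As $\sigma_x(I+j)=\sigma_{T^jx}(I)$, we may take $I=[0,q)$.

\smallskip\noindent
{\it Step 1.} Let $x,y\in\T$. For $0\le j<q$, the point $j\theta$ is within $1/q$ of $jp/q$. So we can choose such a $j$ with $\|y-T^jx\|\le2/q$. By Lemma \ref{dec} i),
$$|\sigma_y(I)-\sigma_x(I+j)|\le5V .$$
By \eqref{dk}, $|f_{k+q}(x)-f_k(x)|\le V$ for all $k$. Hence, after a cyclic permutation, the lists $(f_k(x))_{k\in I+j}$ and $(f_k(x))_{k\in I}$ differ termwise by at most $V$. Therefore $|\sigma_y(I)-\sigma_x(I)|\le6V$, and
$$\sigma_x(I)=\Big(\int_\T\sigma_y^2(I)\,dy\Big)^{1/2}+O(1).$$

\noindent
{\it Step 2.} By Parseval's identity, the integral equals $\sum_{j\ne0}|\hat f(j)|^2K(j\theta)$, where
$$K(t)=\frac1{q^2}\sum_{0\le k<\ell<q}\frac{\sin^2\pi(\ell-k)t}{\sin^2\pi t}=\frac1{4\sin^2\pi t}\Big(1-\frac{\sin^2\pi qt}{q^2\sin^2\pi t}\Big).$$
The first expression gives $K(t)\le\min\{q^2,\|t\|^{-2}\}$. By \eqref{block}, the frequencies $|j|\ge q$ contribute $O(1)$. If $0<|j|<q$, then $\|j\theta\|\ge1/(2q)$, so $q|\sin\pi j\theta|\ge q\sin(\pi/2q)\ge\sqrt2$. The second expression then gives $K(j\theta)\asymp\|j\theta\|^{-2}$. Thus $1+\int\sigma_y^2(I)\,dy\asymp D_n^2$.
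\end{proof}

\begin{lemma}\label{est}
Let $1\le m\le a$.

\noindent
i) For all $N\ge q$, $\varphi_+(N)\ge cND$.

\noindent
ii) $\varphi(mq)\le Cmq\,(D+\max_{|u|\le m}|G(u)|)$.

\noindent
iii) Let $\lambda>0$. Suppose that $\ell\ge1$ consecutive terms among $\xi_0,\dots,\xi_{m-1}$ are all $\ge\lambda$, or all $\le-\lambda$. Then $\varphi_+(mq)\ge c\lambda q\,\ell^{3/2}m^{1/2}$.
\end{lemma}

\begin{proof}
i) Apply \eqref{super} and Lemma \ref{var} to $\lfloor N/q\rfloor$ disjoint intervals of length $q$.

ii) By Lemma \ref{dec} ii), $\sigma_x([-mq,mq])\le C(1+\sigma_x([0,q))+\max_{|u|\le m}|G(u)|)$. Now use Lemma \ref{var}.

iii) Let $u_0\le u<u_0+\ell$ be the indices in question, and $J=[u_0q,(u_0+\ell)q)$. For two such indices, $|G(u)-G(u')|\ge\lambda|u-u'|$. When $uq+r$ is uniform in $J$, the variables $u$ and $r$ are independent. So the standard deviation of $G(u)+f_r(x)$ is at least $\lambda(\ell-1)/\sqrt{12}$. As $\lambda\le V$, Lemma \ref{dec} ii) gives $1+\sigma_x(J)\ge c\lambda\ell$. We conclude by \eqref{super}.
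\end{proof}

These estimates give two tests. In the first one, the summation over dyadic multiples of $q_n$ follows \cite{jb4}.

\begin{prop}\label{test}
Fix $x\in\T$.

\noindent
i) Call a sequence of integers $1\le M_n\le a_{n+1}$ admissible if $\max_{|u|\le M_n}|G_{n,x}(u)|=O(D_n)$. If $\sum_n\log(1+M_n)/D_n=+\infty$ for some admissible sequence, the walk is recurrent.

\noindent
ii) Let $Y_n=\sum_{m=1}^{a_{n+1}}q_n/\varphi_+(mq_n)$. If $\sum_nY_n<+\infty$, the walk is transient. Moreover
\begin{equation}\label{triv}
Y_n\le C\log(1+a_{n+1})/D_n .
\end{equation}
\end{prop}

\begin{proof}
i) By Lemma \ref{est}, there is $A\ge2$ with the following properties, for all $n$. First, $\varphi(N)\le AND_n$ whenever $N=2^iq_n$ and $1\le2^i\le M_n$. Second, $\varphi_+(N')\ge N'D_n/A$ for all $N'\ge q_n$. For such an $N$ and for $AND_n\le y<2AND_n$, we get
$$N\le\varphi^{-1}(y)\le\varphi_+^{-1}(y)\le2A^2N .$$
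These values of $y$ contribute at least $1/(16A^3D_n)$ to \eqref{series}. For fixed $n$ we obtain $1+\lfloor\log_2M_n\rfloor$ disjoint ranges of $y$. They all lie in $[Aq_nD_n,Aq_{n+3}D_{n+3})$, because $2M_nq_n\le q_{n+3}$ and $(D_n)$ is non-decreasing. Each $y$ is therefore used for at most three values of $n$, and \eqref{series} holds.

ii) The function $\varphi_+$ is increasing and $q_{n+1}\le(a_{n+1}+1)q_n$. Hence $\sum_{q_n\le N<q_{n+1}}1/\varphi_+(N)\le Y_n$, and Theorem \ref{flat} applies. The bound \eqref{triv} follows from Lemma \ref{est} i).
\end{proof}

\subsection{Proof of Theorem \ref{crit}}\label{seccrit}

We start with ii). Since $|G(u)|\le V|u|$, the sequence
\begin{equation}\label{M}
M_n=\min\{a_{n+1},\lfloor D_n\rfloor\}
\end{equation}
is admissible for every $x$. The first two assertions thus follow from Proposition \ref{test}. Now let $(a_n)$ grow at most polynomially. If $\sum1/D_n=+\infty$, we are in the first case. Otherwise $D_n\ge n$ for large $n$, by monotonicity. Then $\log(1+a_{n+1})\asymp\log(1+\min\{a_{n+1},D_n\})$, so the two series converge or diverge together.

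We turn to i). As $|F_n|\le V$,
\begin{equation}\label{kap}
c\log(1+\min\{a_{n+1},D_n\})\le D_n\kappa_n(x)\le\log(1+a_{n+1}).
\end{equation}
If $\sum1/D_n=+\infty$, the series in i) diverges and the walk is recurrent by ii). We therefore assume that $\sum1/D_n<+\infty$.

\medskip\noindent
{\it Step 1. For almost every $x$, the walk is recurrent if and only if $\sum_n\kappa_n(x)=+\infty$.}

By Proposition \ref{test}, it is enough to find, for almost every $x$, an admissible sequence such that, for large $n$,
\begin{equation}\label{goal}
\log(1+M_n)/D_n\ge c\kappa_n(x)\qquad\text{and}\qquad Y_n\le C\kappa_n(x).
\end{equation}
At the scales where $a\le D^8$, choose $M_n$ as in \eqref{M}. Then $\log(1+M_n)\asymp\log(1+a)$, and \eqref{goal} follows from \eqref{triv} and \eqref{kap}.

At the scales where $a>D^8$, let $L=\lfloor a^{1/2}\rfloor$ and $\Delta_n(x)=\sum_{-L\le i<L}|\xi_{i+1}-\xi_i|$. Since $V(F_n)\le qV$,
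$$\int_\T\Delta_n=2L\int_\T|F_n(y+q\theta)-F_n(y)|\,dy\le2LVq\omega\le2Va^{-1/2}.$$
So the set $\{\Delta_n>a^{-1/8}\}$ has measure at most $2Va^{-3/8}\le2V/D_n$. By the Borel-Cantelli lemma, for almost every $x$ and all large such $n$,
$$|\xi_i-\xi_0|\le a^{-1/8},\qquad|i|\le L .$$
Recall that $\xi_0=F_n(x)$. There are two cases.

\smallskip\noindent
- {\it Case 1:} $|\xi_0|\le2a^{-1/8}$. Take $M_n=\lfloor a^{1/8}\rfloor$, so that $|G(u)|\le3$ for $|u|\le M_n$. As $D/|\xi_0|\ge a^{1/8}/2$, we have $D\kappa_n(x)\asymp\log(1+a)\asymp\log(1+M_n)$. Together with \eqref{triv}, this gives \eqref{goal}.

\smallskip\noindent
- {\it Case 2:} $|\xi_0|>2a^{-1/8}$. Then $1/2\le\xi_i/\xi_0\le3/2$ for $|i|\le L$. Put $t=D/|\xi_0|$. We have $t\le a^{1/4}/2\le L$, and $t\ge1$ for large $n$. In particular $\kappa_n(x)=\log(1+t)/D$. Take $M_n=\lfloor t\rfloor$. Then $|G(u)|\le3D/2$ for $|u|\le M_n$, and the first half of \eqref{goal} holds. To bound $Y_n$, use Lemma \ref{est} i) for $m\le t$, and Lemma \ref{est} iii) with $\lambda=|\xi_0|/2$ and $\ell=\min\{m,L\}$ for $m>t$:
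\begin{align*}
Y_n&\le C\Big(\sum_{m\le t}\frac1{mD}+\sum_{t<m\le L}\frac1{|\xi_0|m^2}+\sum_{L<m\le a}\frac1{|\xi_0|L^{3/2}m^{1/2}}\Big)\\
&\le C\Big(\frac{\log(1+t)}D+\frac1D+a^{-1/8}\Big)\le C\kappa_n(x).
\end{align*}
The last inequality uses $a^{-1/8}<1/D$. This completes Step 1.

\medskip\noindent
{\it Step 2.} Let $Z_n=\min\{1,\kappa_n\}$. The series $\sum Z_n(x)$ and $\sum\kappa_n(x)$ converge or diverge together. If $\sum\int Z_n<+\infty$, they converge almost everywhere. Suppose now that $\sum\int Z_n=+\infty$.

The map $s\mapsto D^{-1}\log(1+\min\{a,D/s\})$ is $a$-Lipschitz on $[0,+\infty)$. Indeed, it is constant for $s\le D/a$, and its derivative is $-1/(s(s+D))$ afterwards. Hence $V(Z_n)\le aV(F_n)\le Vq_{n+1}$. Let $n<n'$. As $Z_{n'}$ is $1/q_{n'}$-periodic, the integral $\int Z_nZ_{n'}$ is unchanged when $Z_n$ is replaced by the average of its translates by $i/q_{n'}$. So \eqref{kok} gives
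$$\Big|\int Z_nZ_{n'}-\int Z_n\int Z_{n'}\Big|\le V\frac{q_{n+1}}{q_{n'}}\int Z_{n'} .$$
Since $\sum_{n<n'}q_{n+1}\le4q_{n'}$ and $0\le Z_n\le1$, the variance of $\sum_{n\le k}Z_n$ is at most $1+8V$ times its mean. By Chebyshev's inequality, $\sum_{n\le k}Z_n$ tends to infinity in measure. It is non-decreasing in $k$, so it tends to infinity almost everywhere. The theorem now follows from Step 1. \qed

\begin{remark}
Here is an example where the type depends on the phase. Let $f(x)=\{x\}-1/2$. Then $F_n(x)=\{q_nx\}-1/2$, and $D_n^2\asymp a_1^2+\cdots+a_n^2$ by Lemma \ref{dio}. Take $a_1$ odd, and $a_{n+1}$ even with $a_{n+1}\ge e^{a_1+\cdots+a_n}$ for $n\ge1$. Then $\int\kappa_n=O(\log(1+D_n)/D_n)$ is summable, so the walk is transient for almost every $x$. On the other hand, all the $q_n$ are odd. At $x=1/2$ this gives $|\xi_i|\le|i|/a$ for $|i|\le\sqrt a$ and large $n$. Thus $M_n=\lfloor\sqrt{a_{n+1}}\rfloor$ is admissible, and the walk is recurrent.
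\end{remark}

\subsection{Proof of Theorem \ref{arc}}

Here $|\hat f(j)|\asymp\|jb\|/j$ for $j\ge1$. Since $\|mq_kb\|\le m\|q_kb\|$, Lemma \ref{dio} shows that the multiples of $q_k$ in $[q_k,q_{k+1})$ contribute $\asymp a_{k+1}^2\|q_kb\|^2$ to $D_n^2$, for $2\le k<n$. The other integers of this range contribute $O(1)$. Hence $cB_n^2\le D_n^2\le C(n+B_n^2)$. As $q_k$ and $q_{k+1}$ are coprime, $q_kb$ and $q_{k+1}b$ are not both integers. Therefore $B_n^2\ge cn$, and $D_n\asymp B_n$. Also,
$$F_n(x)=1_{[0,\{qb\})}(\{qx\})-\{qb\}.$$

Suppose that $qb\in\Z$. Then $G=0$ and $B_{n+1}=B_n$. We take $M_n=a$ and put $t_n=\log(1+a)/B_{n+1}$.

Suppose that $qb\notin\Z$. Then $|\xi_i|\ge\delta$ for all $i$. The point $qT^{iq}x$ moves on $\T$ by equal steps of length $q\omega\le1/a$. So $(\xi_i)_{0\le i<a}$ changes value at most twice, and Lemma \ref{est} iii) applies with $\ell\ge m/3$. Together with Lemma \ref{est} i), it gives $\varphi_+(mq)\ge cqm(D+m)$ for $1\le m\le a$. We take $M_n$ as in \eqref{M} and put $t_n=\log(1+\min\{a,B_n\})/B_n$.

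The sequence $(M_n)$ is admissible, and in both cases $\log(1+M_n)/D_n\ge ct_n$ and $Y_n\le Ct_n$. By Proposition \ref{test}, the walk is recurrent if and only if $\sum t_n=+\infty$.

It remains to compare $t_n$ with $t_n'=\log(1+a_{n+1})/B_{n+1}$. They are comparable if $q_nb\in\Z$ or if $a_{n+1}\le B_n$. At each remaining index, $B_{n+1}^2\ge(1+\delta^2)B_n^2$, so $B_n$ grows geometrically along these indices. There $t_n=\log(1+B_n)/B_n$ and $t'_n\le\log(1+B_{n+1}/\delta)/B_{n+1}$. These indices thus contribute a finite amount to both series. \qed

\subsection{Proof of Theorem \ref{opt}}

i) Let $A_n=\sqrt{a_1^2+\cdots+a_n^2}$. By Lemma \ref{dio} and $|\hat f(j)|\le V/|j|$, we have $D_n\le CA_{n+1}$ for some $C\ge1$. The function $t\mapsto\log(1+\min\{a_{n+1},t\})/t$ is decreasing, so
$$\frac{\log(1+\min\{a_{n+1},D_n\})}{D_n}\ge\frac{\log(1+a_{n+1})}{CA_{n+1}}.$$
Theorem \ref{crit} ii) concludes.

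ii) It suffices to find $b\in(0,1)$ and $\delta>0$ with $\|q_nb\|\ge\delta$ for all $n\ge0$. Indeed $B_n\asymp A_n$ for such a $b$, and Theorem \ref{arc} applies. We use the standard construction for lacunary sequences (compare \cite{pol}).

Let $K=128$, $\delta=1/(2K^2)$ and $J_1=[0,1/K]$. Given a closed interval $J_j$ of length $K^{-j}$, cut it into $K$ equal closed pieces. At most $14$ indices $n$ satisfy $K^{j-1}\le q_n<K^j$. For each of them, at most two components of $\{t:\|q_nt\|<\delta\}$ meet $J_j$. Each component has length at most $K^{-j-1}$, so it meets at most three pieces. As $14\cdot2\cdot3<K$, some piece $J_{j+1}$ avoids all these sets. The common point $b$ of the $J_j$ has the required property. \qed

\section{The quasi-periodic general case}

Let now $f$ and $g$ be BV, with $f$ centered, and suppose that, for some $x\in\T$,
$$\beta_n/\alpha_n=e^{f(T^{n-1}x)},\qquad\gamma_n\varepsilon_n/\alpha_n=g(T^nx),\qquad n\in\Z .$$
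There is a unique probability measure $\nu_f$ on $\T$ such that $\int h\,d\nu_f=\int e^{-f}\,h\circ T\,d\nu_f$ for all bounded Borel $h$; see \cite[Theorem 4.2]{jb4}. Theorem 4.3 of \cite{jb4} states the following.
\begin{itemize}
\item If $\int g\,d\nu_f\ne0$, the walk is transient for every $x$.
\item Let $g=h-e^{-f}h\circ T$ with $h$ bounded. The walk is recurrent for almost every $x$ if $f=u-u\circ T$ with $e^u$ integrable, or if $f$ is even with respect to some point.
\end{itemize}
That paper asks whether the symmetry can be dispensed with, and what happens when one only assumes $\int g\,d\nu_f=0$. We answer these questions in the following cases. Step functions are taken right-continuous, and a jump is a point where the two one-sided limits differ.

\begin{thm}\label{gen}
i) Let $f=u-u\circ T$ with $u$ BV, and let $\int g\,d\nu_f=0$. For every $\theta$ and $x$, the walk has the same type as the flat walk associated with the centered function $ge^u$. In particular, for such $f$, any BV function $g$ and any $\theta$ satisfying \eqref{new}, the walk is recurrent if and only if $\int g\,d\nu_f=0$.

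\smallskip\noindent
ii) Let $f$ have at least one jump. For almost every $\theta$, the following holds. If $g=h-e^{-f}h\circ T$ with $h$ bounded, the walk is recurrent for almost every $x$.

\smallskip\noindent
iii) Let $f$ be a step function whose primitive has exactly one minimum point and one maximum point on $\T$. Let $E$ be a finite set containing the jumps of $f$. For almost every $\theta$, the following holds for all step functions $g$ with jumps in $E$. The walk is recurrent for almost every $x$ if and only if $\int g\,d\nu_f=0$.
\end{thm}

\begin{remark}
Item iii) applies to every non-zero multiple of $1_{[0,b)}-b$, $0<b<1$.

The conclusion of ii) also holds for Lipschitz $f$, and therefore for all piecewise Lipschitz $f$. Indeed, a Lipschitz $f$ satisfies $\sum_{j\ge1}|\hat f(j)|\log(2j)<+\infty$. Also $\int_0^1\min\{j^2,\|j\theta\|^{-1}\}\,d\theta=O(\log2j)$, and for almost every $\theta$ we have $\|j\theta\|\ge j^{-2}$ for large $j$. So $\sum|\hat f(j)|/\|j\theta\|<+\infty$ for almost every $\theta$. Then $f=u-u\circ T$ with $u$ continuous, and the result of \cite{jb4} applies.

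Some restriction on $(f,\theta)$ is necessary in ii), by \cite[Proposition 4.5]{jb4}. In contrast with Section 3, we do not obtain a criterion for all pairs $(f,g)$.
\end{remark}

\subsection{Preliminaries}

Let $\rho_k=e^{f_k(x)}$. For $n\ge0$, put $v_+(n)=\sum_{k=0}^n\rho_k$ and $v_-(n)=(\beta_0/\alpha_0)\sum_{k=-n-1}^{-1}\rho_k$. Both tend to infinity, by \eqref{dk}. For $N\ge1$, let $W(N)$ be the interval of integers $[-v_-^{-1}(N),v_+^{-1}(N)]$, and
$$\Phi^2(N)=\sum_{k\le\ell\text{ in }W(N)}\rho_k\rho_\ell\Big[\frac1{\rho_k^2}+\frac1{\rho_\ell^2}+\Big(\sum_{s=k}^\ell\frac{g(T^sx)}{\rho_s}\Big)^2\Big].$$
Let $\Phi_+^2(N)$ be the sum of the two analogous expressions for the halves $W(N)\cap(-\infty,0]$ and $W(N)\cap[0,+\infty)$. The criterion of \cite{jb2}, as restated in \cite[Theorem 4.7]{jb4}, is that the walk is recurrent if and only if
\begin{equation}\label{series2}
\sum_y\frac1{y^2}\frac{(\Phi^{-1}(y))^2}{\Phi_+^{-1}(y)}=+\infty .
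\end{equation}
Since $\rho_{k+1}\asymp\rho_k$, the sum of the $\rho_k$ over each half of $W(N)$ is $\asymp N$. In particular,
\begin{equation}\label{wall}
\rho_k\le CN\qquad\text{for }k\in W(N).
\end{equation}
Put $w(N)=\sum_{k\in W(N)}1/\rho_k$. The next lemma says that deep valleys of the potential $k\mapsto f_k(x)$ force recurrence. For the use of such valleys in one-dimensional quasi-periodic walks, see \cite{dfs}.

\begin{lemma}\label{valley}
Suppose that for arbitrarily large $N$ there is $K=K(N)\ge1$ such that $K^6w(N)\le N$ and
\begin{equation}\label{tele}
\Big|\sum_{s=k}^\ell\frac{g(T^sx)}{\rho_s}\Big|\le K\Big(\frac1{\rho_k}+\frac1{\rho_\ell}\Big)\qquad\text{for all }k\le\ell\text{ in }W(N).
\end{equation}
Then the walk is recurrent.
\end{lemma}

\begin{proof}
On any interval, $\sum_{k\le\ell}(\rho_k/\rho_\ell+\rho_\ell/\rho_k)\asymp(\sum\rho_k)(\sum1/\rho_k)$. Hence $\Phi_+^2(N')\ge cN'w(N')$ for all $N'$. For $N$ as in the statement, we also get $\Phi(N)\le y_0:=CK\sqrt{Nw(N)}$. Let $y_0\le y\le2y_0$. Then $\Phi^{-1}(y)\ge N$. Since $w$ is non-decreasing, $\Phi_+^{-1}(y)\le CK^2N$. These values of $y$ contribute to \eqref{series2} at least
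$$\frac{cN}{K^2y_0}\ge cK^{-3}\sqrt{N/w(N)}\ge c .$$
As $y_0$ is arbitrarily large, the series diverges.
\end{proof}

The valleys will come from very large partial quotients. The next lemma and its proof are a variant of Dolgopyat and Sarig \cite[Theorem 3.1]{ds}; see also Fr\"uhwirth and Hauke \cite{fh}.

\begin{lemma}\label{big}
Let $\mathcal Q$ be a set of positive integers with positive lower density. For almost every $\theta$, there is an infinite set of indices $n$ along which $q_n\in\mathcal Q$ and $a_1+\cdots+a_n=o(a_{n+1})$.
\end{lemma}

\begin{proof}
Let $\phi$ be Euler's function. Since $\sum_{q\le X}q/\phi(q)=O(X)$, we may shrink $\mathcal Q$ so that $\phi(q)\ge cq$ on $\mathcal Q$, while keeping a positive lower density. For large $q$, let
$$\psi(q)=\frac{1_{\mathcal Q}(q)}{q\log q\,\log\log q\,\log\log\log q}.$$
Then $\sum\psi(q)=+\infty$, and $\phi(q)/q$ is bounded below on the support of $\psi$. Under these conditions, the theorem of Duffin and Schaeffer \cite{dus} gives, for almost every $\theta$, infinitely many reduced fractions $p/q$ with $|q\theta-p|<\psi(q)$. By Legendre's theorem, they are convergents $p_n/q_n$. By \eqref{cf} and $\log q_n\ge cn$, they satisfy $a_{n+1}\ge cn\log n\log\log n$ for large $n$.

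By Diamond and Vaaler \cite{dv}, for almost every $\theta$,
$$a_1+\cdots+a_{n+1}-\max_{k\le n+1}a_k=O(n\log n).$$
For our large indices the maximum must then be $a_{n+1}$, so $a_1+\cdots+a_n=O(n\log n)=o(a_{n+1})$.
\end{proof}

We work along such a set of indices, with the notation of Section 3 and $Q=q_{n+1}$. Then
$$Q\le\prod_{k\le n+1}(1+a_k)=e^{o(a)},\qquad Q\omega\to1 .$$
Write $F_n(x)=\tilde F(qx)$. The function $\tilde F$ is centered and $V(\tilde F)\le V$. Let $\tau=q(q\theta-p)$, so that $a\le1/|\tau|\le a+2$. Let $U$ be the primitive of $\mathrm{sgn}(\tau)\tilde F$ on $\T$ with $\min U=0$. It is $V$-Lipschitz. We claim that, uniformly in $z\in\T$ and $|k|\le Q$,
\begin{equation}\label{pot}
f_k(z)=a\,\big(U(qT^kz)-U(qz)\big)+o(a).
\end{equation}
By the cocycle relation we may suppose that $k=mq+r$, with $0\le m\le a$ and $0\le r<q$. By Lemma \ref{dec} ii) and \eqref{dk}, $f_k(z)=\sum_{0\le i<m}\tilde F(qz+i\tau)+o(a)$. This is a Riemann sum over an arc of length at most $1$, so it equals $(U(qz+m\tau)-U(qz))/|\tau|+O(1)$. Finally, $qT^kz=qz+k\tau/q$ is within $|\tau|$ of $qz+m\tau$. This proves \eqref{pot}.

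We will also use the following fact. If $J_n$ are arcs of a fixed positive length, then
\begin{equation}\label{io}
\text{for almost every $x$, we have $q_nx\in J_n$ for infinitely many of our indices $n$.}
\end{equation}
Indeed, the set of such $x$ has relative measure at least $|J_n|$ in every arc, and Lebesgue's density theorem applies.

\subsection{Proof of Theorem \ref{gen} i) and ii)}

i) The measure $\nu_f$ is proportional to $e^u\,dx$, so $\tilde g=ge^u$ is BV and centered. Let $\varphi,\varphi_+$ be the functions of Section 3 for $\tilde g$. We have $\rho_k=e^{u(x)-u(T^kx)}\asymp1$ and
$$\sum_{s=k}^\ell g(T^sx)/\rho_s=e^{-u(x)}\big(\tilde g_\ell(x)-\tilde g_k(x)\big)+O(1).$$
Hence $c\varphi(\lfloor cN\rfloor)\le\Phi(N)\le C\varphi(\lceil CN\rceil)$ for large $N$, and similarly for $\Phi_+$ and $\varphi_+$. By the last assertion of Theorem \ref{flat}, $\Phi^{-1}\asymp\varphi^{-1}$ and $\Phi_+^{-1}\asymp\varphi_+^{-1}$. So \eqref{series} and \eqref{series2} are equivalent. The final assertion of i) follows from Theorem \ref{opt} and from the transience result of \cite{jb4} recalled above.

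\medskip
ii) The numbers $2\pi ij\hat f(j)$ are the Fourier coefficients of the measure $df$, which has an atom. They are bounded and, by Wiener's lemma, the Ces\`aro means of their squared moduli have a positive limit. So, for some $c_1>0$, the set $\mathcal Q=\{q:q|\hat f(q)|\ge2\pi c_1\}$ has positive lower density. Apply Lemma \ref{big} to this set. The first Fourier coefficient of $\tilde F$ is $q\hat f(q)$, so $\max U\ge|\hat U(1)|\ge c_1$.

The set $\{U\le c_1/4\}$ contains an arc $J_n$ of fixed length. Let $qx\in J_n$. By \eqref{pot}, $\rho_k\ge e^{-c_1a/4-o(a)}$ for $|k|\le Q$. As $k$ runs over $[0,Q]$, or over $[-Q,0]$, the points $qT^kx$ are $o(1)$-dense in $\T$. So each of these two intervals contains some $k$ with $\rho_k\ge e^{3c_1a/4-o(a)}$.

Take $N=\lfloor e^{c_1a/2}\rfloor$. By \eqref{wall}, $W(N)\subset[-Q,Q]$, and so $w(N)\le e^{c_1a/4+o(a)}$. The sum in \eqref{tele} equals $h(T^kx)/\rho_k-h(T^{\ell+1}x)/\rho_{\ell+1}$, so \eqref{tele} holds with a bounded $K$. Lemma \ref{valley} and \eqref{io} conclude. \qed

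\subsection{Proof of Theorem \ref{gen} iii)}

If $\int g\,d\nu_f\ne0$, the walk is transient by \cite{jb4}. We prove the converse. The point is that all orbits cross the bottom of a valley with the same itinerary, so that the condition $\int g\,d\nu_f=0$ forces a cancellation within a single crossing.

\medskip\noindent
{\it Step 1. Shape of the valley.} Let $\lambda_d$ be the jump of $f$ at $d\in E$ (possibly $0$). Then $\sum\lambda_d=0$ and $f(t)=\sum_d\lambda_d(1/2-\{t-d\})$. Hence $\tilde F(t)=\sum_d\lambda_d(1/2-\{t-qd\})$, which has the primitive
$$P_q(t)=\frac12\sum_{d\in E}\lambda_d\{t-qd\}(1-\{t-qd\}).$$
The function $P_q$ is affine between consecutive points of $qE$, and $P_1$ is a primitive of $f$. The minimum and the maximum of $P_1$ are each attained at a single point, which belongs to $E$.

For small $\epsilon_0>0$, let $\mathcal Q=\{q:\|(q-1)d\|\le\epsilon_0\text{ for all }d\in E\}$. This translate of a Bohr set has positive lower density, and we apply Lemma \ref{big} to it. For $q\in\mathcal Q$ and $d\in E$, the point $qd$ is close to $d$ and $P_q(qd)$ is close to $P_1(d)$. So there are constants $0<c_1\le V$ and $0<\epsilon<1/10$ with the following property. For each of our indices there is $z_0\in E$ such that, with $t_0=qz_0$,
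$$c_1\|t-t_0\|\le U(t)\le V\|t-t_0\|\quad(t\in\T),\qquad\|qd-t_0\|>2\epsilon\quad(d\in E,\ d\ne z_0).$$
In particular, $U$ is affine on $[t_0-2\epsilon,t_0]$ and on $[t_0,t_0+2\epsilon]$.

Let $I=[z_0,z_0+\omega)$. Uniformly in $z\in I$ and $|j|\le Q$, we have $\|qT^jz-t_0\|=\|j/Q\|+o(1)$. By \eqref{pot},
\begin{equation}\label{tent}
c_1a\|j/Q\|-o(a)\le f_j(z)\le Va\|j/Q\|+o(a).
\end{equation}
Let $M=\lfloor\epsilon Q\rfloor$ and $Q'=\lceil(Q+q)/2\rceil\sim Q/2$. The arcs $T^jI$, $|j|\le Q'$, cover $\T$. Those with $|j|\le M$ are disjoint, by \eqref{cf}. For large $n$ they contain no point of $E$, except for the left endpoint $z_0$ of $I$. Thus $f$ and $g$ are constant on each $T^jI$ with $|j|\le M$.

\medskip\noindent
{\it Step 2. Cancellation.} Let $\rho^0_j=e^{f_j(z_0)}$, and for $|j|\le M$ let
$$H_j=\sum_{s=j}^Mg(T^sz_0)/\rho_s^0 .$$
By the definition of $\nu_f$, we have $\nu_f(T^jI)=\int_Ie^{-f_j}\,d\nu_f$. In particular $\nu_f(I)>0$, and the integral of $g$ over $\bigcup_{|j|\le M}T^jI$ equals $\nu_f(I)H_{-M}$. The rest of the circle is covered by the $T^jI$ with $M<|j|\le Q'$. By \eqref{tent}, its $\nu_f$-measure is at most $\nu_f(I)e^{-c_1\epsilon a+o(a)}$. As $\int g\,d\nu_f=0$, we obtain
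\begin{equation}\label{cancel}
|H_{-M}|\le e^{-c_1\epsilon a+o(a)}.
\end{equation}

Near $t_0$, the function $U$ increases as one moves away from $t_0$. So \eqref{pot} gives $\rho_s^0\ge e^{-o(a)}\rho_j^0$ when $0\le j\le s\le M$, and also when $-M\le s\le j\le0$. It follows that $|H_j|\le e^{o(a)}/\rho_j^0$ for $j\ge0$, and $|H_j-H_{-M}|\le e^{o(a)}/\rho_j^0$ for $j\le0$. Put $\epsilon_1=c_1\epsilon/(2V)$. For $|j|\le\epsilon_1Q$ and large $n$, \eqref{tent} and \eqref{cancel} give $|H_{-M}|\le1/\rho_j^0$. Therefore
\begin{equation}\label{H}
|H_j|\le e^{o(a)}/\rho_j^0,\qquad|j|\le\epsilon_1Q .
\end{equation}

\noindent
{\it Step 3. Conclusion.} Let $c_2=c_1\epsilon_1$ and $\epsilon_2=c_2/(10V)$, and suppose that $\|qx-t_0\|\le\epsilon_2/2$. We have $x\in T^iI$ for some $|i|\le Q'$, and necessarily $|i|\le\epsilon_2Q$ for large $n$. By Step 1, whenever $|i+k|\le M$,
$$\rho_k=\rho^0_{i+k}/\rho^0_i,\qquad g(T^kx)=g(T^{i+k}z_0).$$
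By \eqref{tent}, $\rho_i^0\le e^{c_2a/10+o(a)}$. So $\rho_k\ge e^{-c_2a/10-o(a)}$ for all these $k$, and $\rho_k\ge e^{9c_2a/10-o(a)}$ when $i+k=\pm\lfloor\epsilon_1Q\rfloor$.

Take $N=\lfloor e^{c_2a/2}\rfloor$. By \eqref{wall}, the interval $i+W(N)$ lies strictly between $-\lfloor\epsilon_1Q\rfloor$ and $\lfloor\epsilon_1Q\rfloor$. Hence $w(N)\le e^{c_2a/10+o(a)}$. The sum in \eqref{tele} equals $\rho_i^0(H_{i+k}-H_{i+\ell+1})$. By \eqref{H}, inequality \eqref{tele} holds with $K=e^{o(a)}$, and then $K^6w(N)\le N$ for large $n$. By \eqref{io}, for almost every $x$ this happens at infinitely many scales. Lemma \ref{valley} completes the proof. \qed

\end{document}
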